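\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\Sp}{{\mathbb S}^{N}_+}
\newcommand{\RNp}{\R^{N+1}_+}
\newcommand{\Dsm}{(-\Delta+m^2)^s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Relativistic Schr\"odinger operators with rough critical potentials]
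{Local asymptotics and unique continuation for relativistic Schr\"odinger operators with rough critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior at the singularity of solutions to relativistic fractional equations with a Hardy type potential and a measurable perturbation of critical integrability, for every order $s\in(0,1)$. No differentiability is assumed, and the Dini condition under which a leading term exists is sharp. We also prove a doubling inequality for rough Hardy type potentials of any size, and unique continuation from sets of positive measure for potentials in $L^{N/2s}_{\rm loc}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $s\in(0,1)$, a dimension $N>2s$, a mass $m\ge0$, and an open set $\Omega\subset\R^N$ containing the origin. We study the behavior at $0$ of solutions to $Hu=0$, where
\[
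H=\Dsm-\frac{a(x/|x|)}{|x|^{2s}}-h(x).
\]
Fall and Felli \cite{FF2} proved that a nontrivial solution is asymptotic to a homogeneous function, whose degree and shape come from an eigenvalue problem on a half-sphere. They assume that $a\in C^1(\SN)$, that $a$ lies below the Hardy threshold (condition \eqref{pos} below), and that
\begin{equation}\label{old}
h\in C^1(\Omega\setminus\{0\}),\qquad |h(x)|+|x\cdot\nabla h(x)|\le C|x|^{-2s+\chi}\quad\text{near $0$, for some }\chi>0 .
\end{equation}
We show that the regularity assumptions and the threshold condition can all be removed, and that the pointwise bound on $h$ can be replaced by a scale invariant integral condition.

Throughout the paper
\[
\lambda=\frac{N-2s}2,\qquad p=\frac N{2s},\qquad 2^*=\frac{2N}{N-2s},\qquad q>\max\Big\{1,\frac{N-1}{2s}\Big\}.
\]
The coefficient $a$ is real valued and belongs to $L^q(\SN)$. All other functions may be complex valued. We write $B_r'=\{x\in\R^N:|x|<r\}$ and $A_r=\{x\in\R^N:r/e<|x|<r\}$, and we measure $h$ by the weak $L^p$ norms
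\[
\e_j(h)=\|h\|_{L^{p,\infty}(A_{e^{-j}})},\qquad\text{where}\quad
\|g\|_{L^{p,\infty}(X)}=\sup_{G\subset X,\ |G|>0}|G|^{\frac1p-1}\int_G|g|\le\|g\|_{L^p(X)} .
\]
Only large integers $j$ matter. We consider three conditions of increasing strength:
\[
{\rm(H_0)}\ \ \lim_{j\to\infty}\e_j(h)=0,\qquad
{\rm(H_1)}\ \ \sum_j\e_j(h)<\infty,\qquad
{\rm(H_2)}\ \ \sum_jj\,\e_j(h)<\infty .
\]
Every $h\in L^{N/2s}_{\rm loc}(\Omega)$ satisfies ${\rm(H_0)}$. Condition ${\rm(H_2)}$ holds if $|h|\le C|x|^{-2s+\chi}$, and more generally if $h\in L^\varrho_{\rm loc}(\Omega)$ with $\varrho>N/2s$.

Let $H^s_m(\R^N)$ be the completion of $C_c^\infty(\R^N)$ for the scalar product
\[
(u,\varphi)_{H^s_m}=\int_{\R^N}(|\xi|^2+m^2)^s\,\widehat u\,\overline{\widehat\varphi}\,d\xi .
\]
We call $u\in H^s_m(\R^N)$ a weak solution of $\Dsm u=Vu$ in an open set $O$ if $Vu\in L^1_{\rm loc}(O)$ and $(u,\varphi)_{H^s_m}=\int Vu\overline\varphi$ for all $\varphi\in C_c^\infty(O)$. It is nontrivial if $u\not\equiv0$ in $\R^N$.

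Set $\Sp=\{\theta\in{\mathbb S}^N:\theta_1>0\}$, identify $\partial\Sp$ with $\SN$, and let $\kappa_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$. The eigenvalue problem of \cite{FF2} is
\begin{equation}\label{eig}
\begin{cases}
-\dive_{{\mathbb S}^N}(\theta_1^{1-2s}\nabla_{{\mathbb S}^N}\psi)=\mu\,\theta_1^{1-2s}\psi&\text{in }\Sp,\\
-\lim_{\theta_1\to0^+}\theta_1^{1-2s}\nabla_{{\mathbb S}^N}\psi\cdot{\mathbf e}_1=\kappa_sa\psi&\text{on }\SN .
\end{cases}
\end{equation}
We check in section \ref{s:sphere} that, for every $a\in L^q(\SN)$, its spectrum is a sequence $\mu_1(a)\le\mu_2(a)\le\dots\to+\infty$. The threshold condition mentioned above reads
\begin{equation}\label{pos}
\mu_1(a)>-\lambda^2 .
\end{equation}
Our main result is the following.

\begin{Theorem}\label{t:main}
Let $a\in L^q(\SN)$ and let $u\in H^s_m(\R^N)$ be a nontrivial weak solution of $Hu=0$ in $\Omega\setminus\{0\}$. Assume either that ${\rm(H_0)}$ and \eqref{pos} hold, or that ${\rm(H_2)}$ holds. Then there is an eigenvalue $\mu_{k_0}(a)>-\lambda^2$ for which the number
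\[
\gamma=-\lambda+\sqrt{\lambda^2+\mu_{k_0}(a)}
\]
has the following properties.
\begin{enumerate}[\rm(i)]
\item We have $\log\|u(r\,\cdot)\|_{L^2(B_1')}/\log r\to\gamma$ as $r\to0^+$. Every sequence $r_n\to0^+$ has a subsequence along which
\[
\frac{u(r_nx)}{\|u(r_n\,\cdot)\|_{L^2(B_1')}}\to|x|^\gamma\psi\big(0,\tfrac x{|x|}\big)\quad\text{in }H^s(B_R')\text{ for all }R>0,
\]
where $\psi$ is an eigenfunction of \eqref{eig} for $\mu_{k_0}(a)$.
\item If ${\rm(H_1)}$ holds (in particular, if ${\rm(H_2)}$ holds), there is an eigenfunction $\psi$ for $\mu_{k_0}(a)$, with $\psi(0,\cdot)\not\equiv0$, such that
\[
r^{-\gamma}u(rx)\to|x|^\gamma\psi\big(0,\tfrac x{|x|}\big)\quad\text{as $r\to0^+$, in }H^s(B_R')\text{ for all }R>0 .
\]
\end{enumerate}
\end{Theorem}

For more regular coefficients the convergence also holds in H\"older spaces, see Remark \ref{r:holder}. The hypotheses leave little room for improvement. If $c_j\ge0$ is any sequence with $c_j\to0$ and $\sum c_j=\infty$, then (ii) fails for some $h$ with $\e_j(h)=c_j$ (Proposition \ref{p:dini}). If $1\le q<(N-1)/2s$, problem \eqref{eig} need not be bounded from below (Remark \ref{r:q}). We do not treat the endpoint $q=(N-1)/2s$.

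When $a\equiv0$ the theorem applies at every point.

\begin{Corollary}\label{c:poly}
Let $h\in L^{N/2s}_{\rm loc}(\Omega)$ and let $u$ be a nontrivial weak solution of $\Dsm u=hu$ in $\Omega$. For every $x_0\in\Omega$ the limit $k=\lim_{r\to0^+}\log\|u(x_0+r\,\cdot)\|_{L^2(B_1')}/\log r$ exists and is a nonnegative integer. If $h\in L^\varrho_{\rm loc}(\Omega)$ with $\varrho>N/2s$, then $r^{-k}u(x_0+r\,\cdot)$ converges in $H^s(B_1')$ to a nonzero homogeneous polynomial of degree $k$.
\end{Corollary}

The main step towards Theorem \ref{t:main} is to exclude vanishing of infinite order. For this step the singular potential need not be homogeneous, real, or small.

\begin{Theorem}\label{t:sucp}
There is $\e_*=\e_*(N,s)>0$ with the following property. Let $V=V_1+V_2$, where, for some $r_0>0$,
\begin{equation}\label{V}
\esssup_{0<r<r_0}\,r^{2s}\|V_1(r\,\cdot)\|_{L^q(\SN)}<\infty,\qquad\limsup_{j\to\infty}\e_j(V_2)<\e_* .
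\end{equation}
If $u$ is a nontrivial weak solution of $\Dsm u=Vu$ in $\Omega\setminus\{0\}$, then there are $C,\bar r>0$, depending on $u$, such that
\begin{equation}\label{doubling}
0<\int_{B_{2r}'}|u|^2dx\le C\int_{B_r'}|u|^2dx\qquad\text{for }0<r<\bar r .
\end{equation}
In particular, a weak solution with $\int_{B_r'}|u|^2=O(r^n)$ for every $n$ vanishes in all of $\R^N$.
\end{Theorem}

This covers every potential with $|V|\le M|x|^{-2s}+U$, where $M$ is arbitrary and $U\in L^{N/2s}_{\rm loc}$. The exponent $N/2s$ cannot be lowered, at least for complex potentials (Proposition \ref{p:flat}). We also obtain unique continuation from sets of positive measure.

\begin{Theorem}\label{t:mucp}
Let $V\in L^{N/2s}_{\rm loc}(\Omega)$ and let $u$ be a weak solution of $\Dsm u=Vu$ in $\Omega$. If $u$ vanishes on a subset of $\Omega$ of positive measure, then $u\equiv0$ in $\R^N$.
\end{Theorem}

Let us compare these statements with the literature. The asymptotics in \cite{FF1,FF2} come from an Almgren type monotonicity formula, whose derivation differentiates the potential. The following results allow rough potentials. They concern $m=0$ and do not give asymptotics.

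R\"uland \cite{Ru} proved strong unique continuation for $a\in L^\infty$ and $|h|\le C|x|^{-2s+\chi}$ when $s\ge\frac12$, and for $a\equiv0$ when $s\ge\frac14$. In the remaining cases she assumes \eqref{old}. Garc\'ia-Ferrero and R\"uland \cite{GR} treated $|V|\le M|x|^{-2s}$ for $s>\frac12$, and for $s=\frac12$ with $M$ small. The closest recent work is that of Prasad \cite{Pr}, who deduced from the estimates of Jerison, Kenig and Stein \cite{JK} the strong unique continuation property for $V\in L^{N/2s}_{\rm loc}$, $N\ge3$ and all $s\in(0,1)$. That class contains no Hardy potential. Theorem \ref{t:sucp} includes all the cases just listed. It adds Hardy type potentials of any size for every $s$, the mass term, the dimensions $N\le2$ for $L^{N/2s}$ potentials, and the doubling inequality.

Unique continuation from sets of positive measure was proved for $V\in C^1$ in \cite{FF1,FF2}. Ghosh, R\"uland, Salo and Uhlmann \cite{GRSU} proved it for $V\in L^\infty$, $m=0$ and $s\ge\frac14$. See also Li \cite{Li} for Robin problems with potentials in $L^{N+\e}$, which correspond to $s=\frac12$. The restriction $s\ge\frac14$ is still present in the recent papers \cite{HL,UZ}, and to our knowledge Theorem \ref{t:mucp} is new for $s<\frac14$ even when $V$ is bounded. By the argument of \cite{GRSU}, it removes this restriction from the uniqueness theorem for the fractional Calder\'on problem with one measurement.

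\begin{Corollary}\label{c:calderon}
Let $u,\tilde u$ be nontrivial weak solutions in $\Omega$ corresponding to potentials $V,\tilde V\in L^{N/2s}_{\rm loc}(\Omega)$. If $u=\tilde u$ and $\Dsm u=\Dsm\tilde u$ in a nonempty open set $O\subset\R^N\setminus\overline\Omega$, then $V=\tilde V$ a.e.\ in $\Omega$.
\end{Corollary}

Since $h$ may have critical integrability, nonlinear terms of critical growth need no separate analysis and no smoothness.

\begin{Corollary}\label{c:nonlin}
Let $a\in L^q(\SN)$ and assume \eqref{pos} and ${\rm(H_1)}$. Let $f$ be a Carath\'eodory function with $|f(x,u)|\le C(|u|+|u|^{2^*-1})$. Then both conclusions of Theorem \ref{t:main} hold for every nontrivial weak solution of $Hu=f(x,u)$ in $\Omega\setminus\{0\}$.
\end{Corollary}

The proofs use the extension of \cite{CS,FF2}, written on the cylinder $\R\times\Sp$, and a Carleman inequality. The restrictions on $s$ in \cite{Ru,GRSU,GR} arise when boundary terms are estimated by a general trace inequality. For a normalized eigenfunction of degree $k$ of \eqref{eig} with $a\equiv0$, that inequality bounds the squared $L^2$ norm of the trace by $Ck^{2-2s}$. Our key estimate, Lemma \ref{l:cluster}, gives $Ck^{1-2s/N}$, even in $L^{2^*}$. This is $o(k)$ for every $s$, which allows the potential to be absorbed.

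Several ideas are borrowed from elsewhere. Jerison \cite{Je} derived Carleman inequalities from Sogge's bounds \cite{So} for spherical harmonics. Conditions on annuli like ${\rm(H_0)}$ appear in Koch and Tataru \cite{KT}. Norms weighted by the symbol of the conjugated operator were used by Haberman and Tataru \cite{HT}. The passage from weighted estimates to asymptotics follows the theory of equations in cylinders \cite{AN,KM}, with a three-annulus argument in the spirit of \cite{Si}.

Section \ref{s:sphere} contains the trace estimates, and section \ref{s:hardy} turns them into Hardy type inequalities with a large parameter. The Carleman inequalities are proved in section \ref{s:carl}. In section \ref{s:energy} we carry out the blow-up analysis and prove the results stated above. The counterexamples are in the appendix.

\section{Trace inequalities on the half-sphere}\label{s:sphere}

After decreasing $q$ we may assume $q<p$, so that
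\[
\delta:=2s-\frac{N-1}q\in(0,1).
\]
In this section and the next, constants depend only on $N,s$, and also on $q$ in statements that involve $q$. For the Lorentz spaces $L^{r,r_1}$ we use H\"older's inequality \cite{ON} and real interpolation \cite[Chapter 5]{BL}.

Let $d\omega=\theta_1^{1-2s}dS$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2_\omega=L^2(\Sp,d\omega)$. The space $H^1_\omega$ is the completion of $C^\infty(\overline{\Sp})$ for the norm given by $\|\psi\|_{H^1_\omega}^2=\|\nabla_{{\mathbb S}^N}\psi\|^2+\lambda^2\|\psi\|^2$. The trace is continuous from $H^1_\omega$ to $L^2(\SN)$, see \cite[Section 2]{FF2}, and we use the same letter for a function and its trace. For integers $k\ge0$ put $\lambda_k=k+\lambda$.

The spectrum of \eqref{eig} for $a\equiv0$ is known, and its gaps are used in \cite{GR}. We also need the exact size of the traces of the eigenfunctions.

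\begin{Lemma}\label{l:basis}
For $a\equiv0$ the eigenvalues of \eqref{eig} are $\lambda_k^2-\lambda^2$, $k\ge0$, and the corresponding eigenspaces $E_k$ are finite dimensional subspaces of $C^\infty(\overline{\Sp})$ with $L^2_\omega=\bigoplus_kE_k$. The trace of $\Psi\in E_k$ has the form
\begin{equation}\label{traceform}
\Psi(0,\cdot)=\sum_jc_{k,j}\beta_jY_j,\qquad\sum_j|\beta_j|^2=\|\Psi\|^2 .
\end{equation}
Here $0\le j\le k/2$ (only $j=\lfloor k/2\rfloor$ occurs if $N=1$), $Y_j$ is a spherical harmonic of degree $k-2j$ with $\|Y_j\|_{L^2(\SN)}=1$, and
\begin{equation}\label{ckj}
0<c_{k,j}^2\le C\lambda_k^{1-s}(1+j)^{-s}.
\end{equation}
In particular the trace is injective on $E_k$.
\end{Lemma}

\begin{proof}
Use $x=(\theta_2,\dots,\theta_{N+1})\in B_1'$ as coordinates. Then $d\omega=(1-|x|^2)^{-s}dx$, and the operator $-\theta_1^{2s-1}\dive_{{\mathbb S}^N}(\theta_1^{1-2s}\nabla_{{\mathbb S}^N}\,\cdot\,)$ becomes
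\[
L=-\Delta+(x\cdot\nabla)^2+2\lambda\,x\cdot\nabla .
\]
The weighted conormal derivative of a polynomial in $x$ is $O(\theta_1^{2-2s})$. Hence polynomials satisfy the boundary condition with $a\equiv0$, and $L$ is symmetric on them. On polynomials of degree $k$, $L$ acts as multiplication by $k(k+2\lambda)=\lambda_k^2-\lambda^2$ modulo lower degrees. So the space $E_k$ of polynomials of degree at most $k$ that are orthogonal to all polynomials of degree less than $k$ consists of eigenfunctions. Polynomials are dense in $L^2_\omega$, so there are no other eigenfunctions.

The space $E_k$ has the orthogonal basis
\[
|x|^\ell\,P_j^{(-s,\,\ell+N/2-1)}(2|x|^2-1)\,Y(x/|x|),\qquad\ell+2j=k,
\]
where $P_j=P_j^{(\cdot,\cdot)}$ is the Jacobi polynomial and $Y$ runs through an orthonormal basis of spherical harmonics of degree $\ell$, with $\ell\in\{0,1\}$ if $N=1$; see \cite[Section 5.2]{DX}. By \cite[(4.1.1) and (4.3.3)]{Sz}, the trace and the squared norm of this function are
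\[
\frac{\Gamma(j+1-s)}{j!\,\Gamma(1-s)}\,Y\qquad\text{and}\qquad
\frac1{2\lambda_k}\,\frac{\Gamma(j+1-s)\,\Gamma(k-j+N/2)}{j!\,\Gamma(k-j+N/2-s)} .
\]
This gives \eqref{traceform} with
\[
c_{k,j}^2=\frac{2\lambda_k}{\Gamma(1-s)^2}\,\frac{\Gamma(j+1-s)}{\Gamma(j+1)}\,\frac{\Gamma(k-j+N/2-s)}{\Gamma(k-j+N/2)} .
\]
Since $k-j\ge k/2$, Stirling's formula yields \eqref{ckj}.
\end{proof}

Let $\Pi_k$ be the orthogonal projection onto $E_k$. By the spectral theorem, $\|\psi\|^2_{H^1_\omega}=\sum_k\lambda_k^2\|\Pi_k\psi\|^2$.

\begin{Lemma}\label{l:cluster}
For all $k\ge0$, $\Psi\in E_k$ and measurable $g$ on $\SN$,
\begin{align}
\int_{\SN}|g||\Psi|^2&\le C\lambda_k^{1-1/p}\,\|g\|_{L^{p,\infty}(\SN)}\|\Psi\|^2,\label{cl1}\\
\int_{\SN}|g||\Psi|^2&\le C\lambda_k^{1-\delta}\,\|g\|_{L^q(\SN)}\|\Psi\|^2.\label{cl2}
\end{align}
\end{Lemma}

\begin{proof}
If $N=1$, then $\SN$ has two points, $1/p=\delta=2s$ and $j=\lfloor k/2\rfloor$, so both bounds follow from \eqref{ckj}.

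Let $N\ge2$ and $r_*=2N/(N-2)\in(2,\infty]$. A spherical harmonic $Y$ of degree $\ell$ on $\SN$ satisfies
\[
\|Y\|_{L^{r_*}}\le C(1+\ell)^{\frac{N-2}{2N}}\|Y\|_{L^2},\qquad
\|Y\|_{L^\infty}\le C(1+\ell)^{\frac{N-2}2}\|Y\|_{L^2}.
\]
The second bound is classical. The first is Sogge's theorem \cite{So} if $N\ge3$ and coincides with the second if $N=2$.

With $Y_j$ as in \eqref{traceform}, consider the linear map $(x_j)\mapsto\sum_jx_jY_j$. It has norm $1$ from $\ell^2$ to $L^2$, and norm at most $C\lambda_k^{(N-2)/2N}$ from $\ell^1$ to $L^{r_*}$. Since $\frac{1-s}2+\frac s{r_*}=\frac1{2^*}$, real interpolation with parameters $(s,2)$ shows that it maps $\ell^{r,2}$ to $L^{2^*,2}$ with norm at most $C\lambda_k^{s(N-2)/2N}$, where $\frac1r=\frac12+\frac s2$. The sequence $(1+j)^{-s/2}$ lies in $\ell^{2/s,\infty}$. Thus \eqref{ckj} and H\"older's inequality give $\|(c_{k,j}\beta_j)_j\|_{\ell^{r,2}}\le C\lambda_k^{(1-s)/2}\|\Psi\|$, and
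\begin{equation}\label{lor}
\|\Psi\|^2_{L^{2^*,2}(\SN)}\le C\lambda_k^{1-s+s(N-2)/N}\|\Psi\|^2=C\lambda_k^{1-1/p}\|\Psi\|^2 .
\end{equation}
As $\frac1p+\frac2{2^*}=1$, this implies \eqref{cl1}.

Next, the Cauchy--Schwarz inequality gives
\[
\|\Psi\|^2_{L^\infty(\SN)}\le C\lambda_k^{N-2}\sum_jc_{k,j}^2\,\|\Psi\|^2\le C\lambda_k^{N-2s}\|\Psi\|^2 .
\]
This bound and \eqref{lor} contain the cases $\varrho=1$ and $\varrho=p$ of
\[
\|\Psi\|^2_{L^{2\varrho'}(\SN)}\le C\lambda_k^{1-2s+(N-1)/\varrho}\|\Psi\|^2,\qquad\tfrac1\varrho+\tfrac1{\varrho'}=1 .
\]
The exponent of $\lambda_k$ is affine in $1/\varrho$. By H\"older's inequality the bound therefore holds for $\varrho=q$, which gives \eqref{cl2}.
\end{proof}

\begin{Corollary}\label{c:sum}
For $\psi\in H^1_\omega$, any positive numbers $d_k$, and any $\eta>0$,
\begin{align}
\int_{\SN}|g||\psi|^2&\le C\|g\|_{L^q}\Big(\sum_k\frac{\lambda_k^{-\delta}}{d_k}\Big)\sum_k\lambda_kd_k\|\Pi_k\psi\|^2,\label{sum}\\
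\int_{\SN}|g||\psi|^2&\le\|g\|_{L^q}\big(\eta\|\psi\|^2_{H^1_\omega}+C_\eta\|\psi\|^2\big).\label{inf}
\end{align}
\end{Corollary}

\begin{proof}
By \eqref{cl2} and the triangle inequality in $L^2(|g|\,dS')$, the square root of the left hand side is at most $C\|g\|_{L^q}^{1/2}\sum_k\lambda_k^{(1-\delta)/2}\|\Pi_k\psi\|$. The Cauchy--Schwarz inequality gives \eqref{sum}. For \eqref{inf}, take $d_k=\lambda_k^{1-\delta/2}$ and use $\lambda_k^{2-\delta/2}\le\eta\lambda_k^2+C_\eta$.
\end{proof}

Problem \eqref{eig} is understood as the eigenvalue problem in $L^2_\omega$ of the quadratic form
\[
\psi\mapsto\|\nabla_{{\mathbb S}^N}\psi\|^2-\kappa_s\int_{\SN}a|\psi|^2 .
\]
By \eqref{inf} this form is closed and bounded from below on $H^1_\omega$, which embeds compactly in $L^2_\omega$. Hence there is an orthonormal basis $\{\psi_k\}_{k\ge1}$ of real eigenfunctions, with eigenvalues $\mu_k=\mu_k(a)\to\infty$, and
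\begin{equation}\label{equiv}
\|\psi\|^2_{H^1_\omega}\asymp\sum_{k\ge1}(\mu_k-\mu_1+1)|(\psi,\psi_k)|^2,
\end{equation}
with constants depending on $a$.

\section{Hardy type inequalities on the cylinder}\label{s:hardy}

For an interval $I\subset\R$ let $\Sigma_I=I\times\SN$ and $\cH(I)=L^2(I;H^1_\omega)\cap H^1(I;L^2_\omega)$. For $f=f(y,\theta)$ we put
\[
\|f\|^2_{\cH(I)}=\int_I\big(\|f_y\|^2+\|f\|^2_{H^1_\omega}\big)dy,\qquad\|f\|^2_{L^2(I)}=\int_I\|f\|^2dy ,
\]
and we omit $I$ when $I=\R$. If $\widehat f$ is the unitary Fourier transform in $y$, then
\[
\|f\|_\cH^2=\sum_k\int_\R(\xi^2+\lambda_k^2)\|\Pi_k\widehat f(\xi)\|^2d\xi .
\]
Finite sums of products $\zeta(y)\Psi(\theta)$, with $\zeta\in C_c^\infty(\R)$ and $\Psi\in E_k$, are dense in $\cH$. For bounded $I$ the embedding $\cH(I)\subset L^2(I;L^2_\omega)$ is compact by the Aubin--Lions lemma. By \eqref{inf}, so is the trace $\cH(I)\to L^2(\Sigma_I)$.

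Let $\RNp=\{z=(t,x):t>0,\ x\in\R^N\}$ and let $\mathcal D^{1,2}$ be the completion of $C_c^\infty(\overline{\RNp})$ for the norm $(\int t^{1-2s}|\nabla w|^2dz)^{1/2}$. Polar coordinates show that the substitution
\begin{equation}\label{EF}
v(y,\theta)=e^{-\lambda y}w(e^{-y}\theta)
\end{equation}
is an isometry of $\mathcal D^{1,2}$ onto $\cH$. The trace maps $\mathcal D^{1,2}$ continuously into the homogeneous space $\dot H^s(\R^N)$, see \cite[Appendix A]{FF2}, and $\dot H^s(\R^N)\subset L^{2^*,2}(\R^N)$, see \cite{ON}.

For a measurable function $W$ on $\Sigma$ we set
\[
\langle W\rangle=\esssup_{y\in\R}\|W(y,\cdot)\|_{L^q(\SN)},\qquad[W]=\sup_{j\in\Z}\|W\|_{L^{p,\infty}(\Sigma_{(j,j+1)})} .
\]

\begin{Lemma}\label{l:hardy}
If $|I|=1$ and $f\in\cH(I)$, then $\|f\|_{L^{2^*,2}(\Sigma_I)}\le C\|f\|_{\cH(I)}$ and
\[
\int_{\Sigma_I}|W||f|^2\le C_0\|W\|_{L^{p,\infty}(\Sigma_I)}\|f\|^2_{\cH(I)} .
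\]
Consequently $\int_\Sigma|W||f|^2\le C_0[W]\|f\|_\cH^2$ for $f\in\cH$. Here $C_0=C_0(N,s)$.
\end{Lemma}

\begin{proof}
By translation we may take $I=(0,1)$. Extend $f$ to an element of $\cH$ by reflection and cut-off, and use \eqref{EF} and the two embeddings just recalled. This gives the first bound. The second follows by H\"older's inequality and the third by summation.
\end{proof}

Let $\cT=\{\pm(\lambda+\frac12+n):n=1,2,\dots\}$. For $\tau\in\cT$ define
\[
P_{\tau,k}(\xi)=\lambda_k^2+(\xi+\ii\tau)^2,\qquad
\|f\|_\tau^2=\sum_k\int_\R|P_{\tau,k}(\xi)|\,\|\Pi_k\widehat f(\xi)\|^2d\xi .
\]

\begin{Proposition}\label{p:hardy}
There is $C_*=C_*(N,s)\ge C_0$ such that, for all $\tau\in\cT$ and $f\in\cH$,
\begin{gather}
\|f\|_\cH^2\le3|\tau|\,\|f\|_\tau^2,\qquad\|f\|_{L^2}^2\le2|\tau|^{-1}\|f\|^2_\tau,\label{h0}\\
\int_\Sigma|W||f|^2\le C|\tau|^{-\delta/2}\langle W\rangle\|f\|_\tau^2,\label{h1}\\
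\int_\Sigma|W||f|^2\le C_*[W]\|f\|_\tau^2.\label{h2}
\end{gather}
\end{Proposition}

\begin{proof}
The numbers $d_k=|\lambda_k-|\tau||$ belong to $\{\frac12,\frac32,\dots\}$. With $D_k(\xi)=(\xi^2+d_k^2)^{1/2}\ge\frac12$ we have
\begin{equation}\label{factor}
|P_{\tau,k}|=D_k\big(\xi^2+(\lambda_k+|\tau|)^2\big)^{1/2},\qquad(\xi^2+\lambda_k^2)^{1/2}\le D_k+|\tau| .
\end{equation}
Since $|\tau|>1$, this gives \eqref{h0}. It also gives $|P_{\tau,k}|\ge\lambda_kd_k$. Splitting the sum at $\lambda_k=|\tau|/2$ and $\lambda_k=2|\tau|$, we find
\[
\sum_k\frac{\lambda_k^{-\delta}}{d_k}\le C|\tau|^{-\delta}\log(2|\tau|).
\]
So \eqref{h1} follows by integrating \eqref{sum} in $y$.

We turn to \eqref{h2}. For $J\in\{\frac12,1,2,4,\dots\}$ with $J\le|\tau|$, define $f^J$ by
\[
\Pi_k\widehat{f^J}={\mathbf 1}_{\{J\le D_k<2J\}}\,\Pi_k\widehat f,
\]
and let $f^\infty=f-\sum_Jf^J$. On the spectrum of $f^\infty$ we have $D_k>|\tau|$, hence $\xi^2+\lambda_k^2\le2|P_{\tau,k}|$ by \eqref{factor}. Lemma \ref{l:hardy} then yields
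\begin{equation}\label{high}
\int_\Sigma|W||f^\infty|^2\le2C_0[W]\|f\|^2_\tau .
\end{equation}

Now fix $J$ and divide $\R$ into intervals $I$ of length $1/(2J)$, each contained in some $[j,j+1]$. Put $W_I(\theta')=|I|^{-1}\int_I|W(y,\theta')|\,dy$. For $G\subset\SN$ we have $\int_GW_I\le|I|^{-1}[W](|I||G|)^{1-1/p}$, so that
\[
\|W_I\|_{L^{p,\infty}(\SN)}\le(2J)^{1/p}[W].
\]
The one-dimensional inequality $\sup_I|\phi|^2\le2|I|^{-1}\int_I(|\phi|^2+|I|^2|\phi'|^2)$ gives
\[
\int_{\Sigma_I}|W||f^J|^2\le2\int_{\Sigma_I}W_I\big(|f^J|^2+(2J)^{-2}|f_y^J|^2\big).
\]
For fixed $y$, the functions $f^J(y)$ and $f^J_y(y)$ have components only in the spaces $E_k$ with $d_k<2J$. There are at most $4J$ such $k$, and they satisfy $\lambda_k\le3|\tau|$. We apply the Cauchy--Schwarz inequality in $k$ and \eqref{cl1}, and then sum over $I$. Since $\|f^J_y\|_{L^2}\le2J\|f^J\|_{L^2}$, the result is
\[
\int_\Sigma|W||f^J|^2\le CJ^{1+1/p}|\tau|^{1-1/p}[W]\|f^J\|^2_{L^2}\le C\Big(\frac J{|\tau|}\Big)^{1/p}[W]\|f\|_\tau^2 .
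\]
In the last step we used that $|P_{\tau,k}|\ge J|\tau|$ on the spectrum of $f^J$. The sum of $(J/|\tau|)^{1/2p}$ over dyadic $J\le|\tau|$ is bounded independently of $\tau$. Together with \eqref{high} and the triangle inequality in $L^2(\Sigma,|W|)$, this proves \eqref{h2}.
\end{proof}

\section{Carleman type inequalities}\label{s:carl}

In this section and the next, $V=V_1+V_2$ satisfies \eqref{V} and $u$ is a nontrivial weak solution of $\Dsm u=Vu$ in $\Omega\setminus\{0\}$. We speak of the \emph{homogeneous case} when $V_1=a(x/|x|)|x|^{-2s}$ and $V_2=h$ satisfies ${\rm(H_0)}$. Constants may now depend on $m$, $V$ and $u$.

We use the following extension theorem, see \cite{CS} and \cite[Appendix A]{FF2}. There is $w\in\mathcal D^{1,2}$, with trace $u$ and $\|w\|^2_{\mathcal D^{1,2}}\le\kappa_s\|u\|^2_{H^s_m}$, such that
\begin{equation}\label{ext}
\int_{\RNp}t^{1-2s}\big(\nabla w\cdot\nabla\overline\Phi+m^2w\overline\Phi\big)dz=\kappa_s\big(u,\Phi(0,\cdot)\big)_{H^s_m}\quad\text{for all }\Phi\in C_c^\infty(\overline{\RNp}).
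\end{equation}
Let $v\in\cH$ be given by \eqref{EF}. For a large positive integer $y_0$ and $l=1,2$ set
\[
W_l(y,\theta')=\kappa_se^{-2sy}V_l(e^{-y}\theta')\,{\mathbf 1}_{\{y>y_0\}},\qquad W=W_1+W_2 .
\]
Then $\langle W_1\rangle<\infty$, and a change of variables gives
\begin{equation}\label{Weps}
\|W_2\|_{L^{p,\infty}(\Sigma_{(j,j+1)})}\le C(N,s)\,\e_j(V_2)\qquad\text{for }j\ge y_0 .
\end{equation}
We choose $\e_*(N,s)$, and then $y_0$, so that $B'_{e^{-y_0}}\subset\Omega$ and $C_*[W_2]\le\frac14$. By \eqref{inf} and Lemma \ref{l:hardy},
\begin{equation}\label{garding}
\int_\Sigma|W||f|^2\le\tfrac12\|f\|_\cH^2+C\|f\|_{L^2}^2\qquad\text{for }f\in\cH .
\end{equation}

If $f,g$ are locally in $\cH$ and one of them has compact support in $y$, let
\[
\cB(f,g)=\int_\R\Big((f_y,g_y)+(f,g)_{H^1_\omega}+m^2e^{-2y}(f,g)\Big)dy-\int_\Sigma Wf\overline g .
\]
By \eqref{EF}, \eqref{ext} and density,
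\begin{equation}\label{eqv}
\cB(v,\phi)=0\quad\text{for all $\phi\in\cH$ with compact support in }(y_0,\infty).
\end{equation}
For a real Lipschitz function $\chi(y)$ with compact support we have the identity
\begin{equation}\label{comm}
\cB(\chi f,g)-\cB(f,\chi g)=\int_\R\chi'\big((f,g_y)-(f_y,g)\big)dy .
\end{equation}

Let $K\ge1$ and let $j_*>y_0$ be an integer. We say that $\sigma\in\R$ is \emph{admissible with constants $(K,j_*)$} if
\[
\|f\|_\cH\le K\sup_{\|g\|_\cH\le1}\big|\cB(e^{-\sigma y}f,e^{\sigma y}g)\big|
\]
for all $f\in\cH$ with compact support in $[j_*,\infty)$.

\begin{Theorem}\label{t:carl}
\begin{enumerate}[\rm(i)]
\item Every $\tau\in\cT$ with $|\tau|$ sufficiently large is admissible with constants $(6|\tau|,y_0+1)$.
\item In the homogeneous case, every $\sigma\ne0$ with $\sigma^2\notin\{\lambda^2+\mu_k:k\ge1\}$ is admissible with some constants.
\end{enumerate}
\end{Theorem}

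\begin{proof}
(i) By Plancherel's theorem,
\[
\cB(e^{-\tau y}f,e^{\tau y}g)=\sum_k\int_\R P_{\tau,k}\,(\Pi_k\widehat f,\Pi_k\widehat g)\,d\xi+m^2\int_\R e^{-2y}(f,g)\,dy-\int_\Sigma Wf\overline g .
\]
Define $g$ by $\Pi_k\widehat g=P_{\tau,k}|P_{\tau,k}|^{-1}\Pi_k\widehat f$. Then $\|g\|_\tau=\|f\|_\tau$, $\|g\|_\cH=\|f\|_\cH$, and the first term equals $\|f\|_\tau^2$. By the Cauchy--Schwarz inequality and Proposition \ref{p:hardy}, the other two terms together have modulus at most
\[
\big(2m^2|\tau|^{-1}+C|\tau|^{-\delta/2}\langle W_1\rangle+\tfrac14\big)\|f\|_\tau^2 .
\]
For large $|\tau|$ we conclude from \eqref{h0} that
\[
|\cB(e^{-\tau y}f,e^{\tau y}g)|\ge\tfrac12\|f\|_\tau^2\ge(6|\tau|)^{-1}\|f\|_\cH\|g\|_\cH .
\]

(ii) On the support of $f$ we have $W_1=\kappa_sa$. Put $f_k=(f,\psi_k)$, $g_k=(g,\psi_k)$ and $Q_k(\xi)=\lambda^2+\mu_k+(\xi+\ii\sigma)^2$. Then
\[
\cB(e^{-\sigma y}f,e^{\sigma y}g)=\sum_k\int_\R Q_k\widehat f_k\,\overline{\widehat g_k}\,d\xi+m^2\int_\R e^{-2y}(f,g)\,dy-\int_\Sigma W_2f\overline g .
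\]
The imaginary part of $Q_k(\xi)$ vanishes only at $\xi=0$, and $Q_k(0)\ne0$. Moreover $|Q_k(\xi)|/(\xi^2+\mu_k)\to1$ as $\xi^2+\mu_k\to\infty$. Hence $|Q_k(\xi)|\ge c(\xi^2+\mu_k-\mu_1+1)$ for some $c>0$.

Take $\widehat g_k=Q_k|Q_k|^{-1}\widehat f_k$. By \eqref{equiv}, $\|g\|_\cH\asymp\|f\|_\cH$ and the first term is at least $c'\|f\|_\cH\|g\|_\cH$, with $c'>0$ independent of $j_*$. By Lemma \ref{l:hardy} and \eqref{Weps}, the other terms are bounded by
\[
C\Big(e^{-2j_*}+\sup_{j\ge j_*}\e_j(h)\Big)\|f\|_\cH\|g\|_\cH .
\]
It remains to take $j_*$ large.
\end{proof}

\section{The energy on annuli}\label{s:energy}

We follow the solution through the sequence
\[
n_j=\|v\|_{\cH(j,j+1)},
\]
which measures the energy of $w$ on the half-annulus $e^{-j-1}<|z|<e^{-j}$. Since $v\in\cH$, we have $n_j\to0$. Moreover $n_j>0$ for every $j$. Indeed, $w$ is real analytic in $\RNp$ by \eqref{ext}, so $n_j=0$ would force $w\equiv0$ and $u\equiv0$. For large real $\rho$ we set
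\[
v^\rho(y,\theta)=\frac{v(y+\rho,\theta)}{n_{\lfloor\rho\rfloor}} .
\]
Theorem \ref{t:main} will be deduced from the following statement about the extension.

\begin{Theorem}\label{t:cyl}
Under the assumptions of Theorem \ref{t:main}, the limit $\nu=-\lim_{j\to\infty}j^{-1}\log n_j$ exists and is positive, and $\nu^2-\lambda^2$ is an eigenvalue of \eqref{eig}. With $\psi$ denoting an eigenfunction for this eigenvalue, the following convergences hold in $\cH(-M,\infty)$ for every $M>0$.
\begin{enumerate}[\rm(i)]
\item Every sequence $\rho_n\to\infty$ has a subsequence along which $v^{\rho_n}\to e^{-\nu y}\psi$ for some $\psi$.
\item If ${\rm(H_1)}$ holds, then $e^{\nu\rho}v(\cdot+\rho)\to e^{-\nu y}\psi$ as $\rho\to\infty$ for some $\psi$.
\end{enumerate}
In both cases $\psi(0,\cdot)\not\equiv0$.
\end{Theorem}

The first three lemmas hold for every $V$ satisfying \eqref{V}.

\begin{Lemma}\label{l:three}
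Let $\sigma$ be admissible with constants $(K,j_*)$ and put $b_j=e^{\sigma j}n_j$. Let $K_\sigma=C_1Ke^{3|\sigma|}$, with a suitable $C_1=C_1(N,s)\ge1$. Then
\begin{equation}\label{three}
b_j\le K_\sigma(b_i+b_l)\qquad\text{for }j_*\le i\le j\le l .
\end{equation}
Consequently:
\begin{enumerate}[\rm(a)]
\item if $b_l\to0$, then $b_j\le K_\sigma b_i$ for $j_*\le i\le j$;
\item if $b_{j_0}\ge2K_\sigma b_{j_*}$ for some $j_0\ge j_*$, then $b_j\le2K_\sigma b_l$ for $j_0\le j\le l$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $i<j<l$. Let $\chi$ equal $1$ on $[i+1,l]$, vanish outside $(i,l+1)$, and be affine on the two remaining intervals. Put $f=e^{\sigma y}\chi v$. For $\|g\|_\cH\le1$, \eqref{eqv} and \eqref{comm} give
\[
|\cB(e^{-\sigma y}f,e^{\sigma y}g)|=\Big|\int_\R\chi'e^{\sigma y}\big((v,g_y+\sigma g)-(v_y,g)\big)dy\Big|\le C(1+|\sigma|)e^{|\sigma|}(b_i+b_l).
\]
On $(j,j+1)$ we have $v=e^{-\sigma y}f$, so $b_j\le C(1+|\sigma|)e^{|\sigma|}\|f\|_\cH$. This proves \eqref{three}.

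Letting $l\to\infty$ gives (a). In case (b), \eqref{three} gives $2K_\sigma b_{j_*}\le b_{j_0}\le K_\sigma(b_{j_*}+b_l)$, so $b_{j_*}\le b_l$ for $l\ge j_0$. Now apply \eqref{three} with $i=j_*$.
\end{proof}

\begin{Lemma}\label{l:ratio}
There is $\Lambda>1$ such that $\Lambda^{-1}\le n_{j+1}/n_j\le\Lambda$ for all large $j$.
\end{Lemma}

\begin{proof}
Let $j_*=y_0+1$ and let $\tau\in\cT$ be large and positive. By Theorem \ref{t:carl}(i), Lemma \ref{l:three} applies to $\sigma=\pm\tau$, with $K_{\pm\tau}\le6C_1e^{4\tau}$. Since $n_{j_*+5}>0$, we can fix $\tau$ so large that $e^{5\tau}n_{j_*+5}\ge2K_\tau n_{j_*}$. Part (b) with $\sigma=\tau$ then gives the lower bound. Part (a) with $\sigma=-\tau$ gives the upper bound.
\end{proof}

\subsection{The blow-up argument}

\begin{Lemma}\label{l:blow}
Every sequence $\rho_n\to\infty$ has a subsequence along which $v^{\rho_n}$ converges to some $\tilde v$, weakly in $\cH(I)$ and strongly in $L^2(I;L^2_\omega)$ and in $L^2(\Sigma_I)$, for every bounded interval $I$. The trace of $\tilde v$ on $\Sigma_{(0,1)}$ is not identically zero.
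\end{Lemma}

\begin{proof}
By Lemma \ref{l:ratio} the functions $v_n=v^{\rho_n}$ are bounded in each $\cH(I)$. This gives the convergence.

Take a cut-off $\chi$ equal to $1$ on $[j,j+1]$ and supported in $[j-1,j+2]$. By \eqref{eqv} and \eqref{comm}, $\re\cB(\chi v,\chi v)=\int|\chi'|^2\|v\|^2dy$. With \eqref{garding} this gives $n_j\le C\|v\|_{L^2(j-1,j+2)}$ for large $j$. Hence $\|v_n\|_{L^2(-2,2)}\ge1/C$, and $\tilde v\not\equiv0$.

Passing to the limit in \eqref{eqv} with test functions supported away from $\Sigma$, we see that $\tilde v$ corresponds under \eqref{EF} to a solution of $\dive(t^{1-2s}\nabla\tilde w)=0$ in $\RNp$. So $\tilde v$ is real analytic in $\R\times\Sp$, and
\begin{equation}\label{nonzero}
\tilde v\not\equiv0\quad\text{in }(0,1)\times\Sp .
\end{equation}

Let $I=(0,1)$ and suppose that $\tilde v=0$ on $\Sigma_I$. The potentials $W^n=W(\cdot+\rho_n)$ are bounded in $L^q(\Sigma_I)$, because $q<p$. By \eqref{inf} and Lemma \ref{l:hardy}, the integrals $\int_{\Sigma_I}|W^n||v_n|^2$ are bounded. For every $M>0$ we therefore have
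\[
\int_{\Sigma_I}|W^n||v_n|\le M\int_{\Sigma_I}|v_n|+C\Big(\int_{\Sigma_I\cap\{|W^n|>M\}}|W^n|\Big)^{1/2}\le o(1)+CM^{(1-q)/2}.
\]
Thus $W^nv_n\to0$ in $L^1(\Sigma_I)$. Testing the equation of $v_n$ with $\zeta(y)\Psi(\theta)$, where $\zeta\in C_c^\infty(I)$ and $\Psi\in E_k$, we obtain $(\Pi_k\tilde v)''=\lambda_k^2\Pi_k\tilde v$ in $I$. Hence
\[
\Pi_k\tilde v(y)=e^{-\lambda_ky}\Psi_k^++e^{-\lambda_k(1-y)}\Psi_k^-,\qquad\Psi_k^\pm\in E_k .
\]
The norms $\|\Psi_k^\pm\|$ are bounded, because $\tilde v(0),\tilde v(1)\in L^2_\omega$ and $\lambda_k\ge\lambda>0$. By Lemma \ref{l:basis}, the series of traces
\[
\sum_k\big(e^{-\lambda_ky}\Psi_k^+(0,\cdot)+e^{-\lambda_k(1-y)}\Psi_k^-(0,\cdot)\big)
\]
converges absolutely in $L^2(\SN)$ for complex $y$ with $0<\re y<1$, and its sum is holomorphic there. The sum vanishes on $(0,1)$, hence on the line $\re y=\frac12$. On that line it is an absolutely convergent trigonometric series with the distinct frequencies $\pm\lambda_k$. Taking mean values against each exponential, we find that all $\Psi_k^\pm$ have zero trace. By Lemma \ref{l:basis} they all vanish, which contradicts \eqref{nonzero}.
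\end{proof}

From here to the end of the proof of Theorem \ref{t:cyl} we are in the homogeneous case.

\begin{Lemma}\label{l:rate}
The limit $\nu=-\lim_{j\to\infty}j^{-1}\log n_j$ exists in $[0,\infty)$. For every $\eta>0$ there are $C_\eta$ and $j_\eta$ such that
\begin{equation}\label{rate}
n_l\le C_\eta e^{-\nu(l-j)+\eta|l-j|}\,n_j\qquad\text{for all }j,l\ge j_\eta .
\end{equation}
\end{Lemma}

\begin{proof}
Define $\nu=\liminf_j(-j^{-1}\log n_j)$. Then $0\le\nu\le\log\Lambda$. It suffices to consider small $\eta$, for which $\nu-\eta$ and $\nu+\eta$ are admissible by Theorem \ref{t:carl}(ii). The sequence $e^{(\nu-\eta)j}n_j$ tends to $0$, so Lemma \ref{l:three}(a) gives \eqref{rate} for $l\ge j$. The sequence $e^{(\nu+\eta)j}n_j$ is unbounded, so Lemma \ref{l:three}(b) gives \eqref{rate} for $l\le j$. Taking $l=j_\eta$ we get $n_j\ge c_\eta e^{-(\nu+\eta)j}$. Hence the lower limit is a limit.
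\end{proof}

We introduce the finite set
\[
\cK=\{k:\lambda^2+\mu_k=\nu^2\}\quad\text{if }\nu>0,\qquad\cK=\{k:\lambda^2+\mu_k\le0\}\quad\text{if }\nu=0 .
\]

\begin{Lemma}\label{l:profile}
The convergence in Lemma \ref{l:blow} is strong in $\cH(I)$, and $\tilde v=\sum_{k\in\cK}\tilde\varphi_k(y)\psi_k$ with $\tilde\varphi_k''=(\lambda^2+\mu_k)\tilde\varphi_k$. In particular $\cK\ne\emptyset$. If $\nu>0$, then $\tilde v=e^{-\nu y}\psi$, where $\psi$ is an eigenfunction for the eigenvalue $\nu^2-\lambda^2$ and $\psi(0,\cdot)\not\equiv0$.
\end{Lemma}

\begin{proof}
Let $\cB_a$ be the form $\cB$ with $m=0$ and with $W=\kappa_sa$ on all of $\Sigma$. By \eqref{eqv}, \eqref{Weps}, ${\rm(H_0)}$ and Lemma \ref{l:hardy}, we have $|\cB_a(v^{\rho_n},\phi)|\le o(1)\|\phi\|_\cH$, uniformly for $\phi$ supported in a fixed bounded interval. Hence $\cB_a(\tilde v,\phi)=0$ for all $\phi\in\cH$ with compact support. For $f_n=v^{\rho_n}-\tilde v$ and any cut-off $\chi$, identity \eqref{comm} for $\cB_a$ gives
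\[
\cB_a(\chi f_n,\chi f_n)=\re\cB_a(f_n,\chi^2f_n)+\int_\R|\chi'|^2\|f_n\|^2dy\to0 .
\]
Since $\|\chi f_n\|_{L^2}\to0$, \eqref{inf} implies $\|\chi f_n\|_\cH\to0$.

Testing with $\zeta(y)\psi_k$ shows that $\tilde\varphi_k=(\tilde v,\psi_k)$ solves the stated equation on $\R$. By \eqref{rate},
\[
|\tilde\varphi_k(y)|\le C'_\eta e^{-\nu y+\eta|y|}\qquad\text{for all }y\in\R\text{ and }\eta>0 .
\]
If $\lambda^2+\mu_k>0$, then $\tilde\varphi_k$ is a combination of $\exp(\pm y\sqrt{\lambda^2+\mu_k})$. The bound forces it to vanish, unless $\lambda^2+\mu_k=\nu^2$ and it is a multiple of $e^{-\nu y}$. If $\lambda^2+\mu_k\le0$, then $\tilde\varphi_k$ is affine or trigonometric, and the bound forces it to vanish when $\nu>0$. The remaining assertions follow from Lemma \ref{l:blow}.
\end{proof}

\subsection{Proof of Theorem \ref{t:cyl}}

For $k\in\cK$ let $\varphi_k(y)=(v(y),\psi_k)$. Testing \eqref{eqv} with $\zeta(y)\psi_k$, we obtain, for $y>y_0$,
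\begin{equation}\label{ode}
-\varphi_k''+(\lambda^2+\mu_k)\varphi_k=F_k,\qquad F_k(y)=\int_{\SN}W_2\,v\,\psi_k\,dS'-m^2e^{-2y}\varphi_k .
\end{equation}
Write $\varphi=(\varphi_k)_{k\in\cK}$ and $F=(F_k)_{k\in\cK}$. The Cauchy--Schwarz inequality, \eqref{Weps}, and Lemma \ref{l:hardy} applied to $v$ and to $\psi_k$ give
\begin{equation}\label{F}
\int_j^{j+1}|F|\,dy\le C\bar\e_jn_j,\qquad\text{where }\bar\e_j=\e_j(h)+e^{-2j}.
\end{equation}
In particular $\varphi'$ is locally absolutely continuous. Along a subsequence as in Lemma \ref{l:profile}, the functions $\varphi(\cdot+\rho_n)/n_{\lfloor\rho_n\rfloor}$ converge in $H^1_{\rm loc}(\R)$. By \eqref{ode} and \eqref{F}, their second derivatives converge in $L^1_{\rm loc}(\R)$. Therefore
\begin{equation}\label{C1}
\varphi(\cdot+\rho_n)/n_{\lfloor\rho_n\rfloor}\to\tilde\varphi=(\tilde\varphi_k)_{k\in\cK}\not\equiv0\qquad\text{in }C^1_{\rm loc}(\R).
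\end{equation}

\smallskip\noindent\emph{Step 1: $\nu>0$.}
Suppose that $\nu=0$. Since $\cK\ne\emptyset$, condition \eqref{pos} fails, so ${\rm(H_2)}$ holds. The Cauchy data at $0$ of a limit $\tilde\varphi$ are never all zero. Arguing by contradiction, we deduce from \eqref{C1} that
\[
n_j\le C\big(|\varphi(j)|+|\varphi'(j)|\big)\qquad\text{for large }j .
\]
For $k\in\cK$ let $\alpha_k=|\lambda^2+\mu_k|^{1/2}$ and $S_k(y)=\alpha_k^{-1}\sin(\alpha_ky)$, with $S_k(y)=y$ if $\alpha_k=0$. By \eqref{F} and ${\rm(H_2)}$ we have $\int^\infty y|F|\,dy<\infty$, and
\[
\varphi_k(y)=-\int_y^\infty S_k(y'-y)F_k(y')\,dy' .
\]
Indeed, both sides solve \eqref{ode} and tend to $0$ at $+\infty$, while no nonzero affine or trigonometric function tends to $0$. Since $|S_k(y)|\le|y|$ and $|S_k'|\le1$, we get $n_j\le C\sum_{l\ge j}l\,\bar\e_ln_l$ for large $j$. Hence, for large $i$,
\[
\sup_{j\ge i}n_j\le C\Big(\sum_{l\ge i}l\,\bar\e_l\Big)\sup_{j\ge i}n_j .
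\]
This is impossible, because the sum tends to $0$ and the supremum is positive and finite.

\smallskip\noindent\emph{Step 2: proof of \textup{(i)}.}
Lemma \ref{l:profile} identifies the limit and gives convergence on bounded intervals. By \eqref{rate} with $\eta=\nu/2$, we have $\|v^\rho\|_{\cH(M,\infty)}\le Ce^{-\nu M/2}$ for $M>0$, uniformly for large $\rho$. So the convergence holds in every $\cH(-M,\infty)$.

\smallskip\noindent\emph{Step 3: proof of \textup{(ii)}.}
Let $Z(y)=e^{\nu y}(\nu\varphi(y)-\varphi'(y))$, so that $Z'=e^{\nu y}F$ by \eqref{ode}. Each limit in \eqref{C1} has the form $\tilde\varphi=e^{-\nu y}\beta$ with $\beta\ne0$, and then $\nu\tilde\varphi(0)-\tilde\varphi'(0)=2\nu\beta$. Hence
\begin{equation}\label{Z}
|Z(j)|\asymp e^{\nu j}n_j\qquad\text{for large }j .
\end{equation}
Combining this with \eqref{F}, we get
\[
\int_j^{j+1}|Z'|\,dy\le C\bar\e_j|Z(j)| .
\]
So $|Z(j+1)|/|Z(j)|$ lies between $1-C\bar\e_j$ and $1+C\bar\e_j$. By ${\rm(H_1)}$, $|Z(j)|$ stays between two positive constants for large $j$. The last display then shows that $Z'$ is integrable at $+\infty$. Thus $Z(y)\to Z_\infty\ne0$.

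By \eqref{Z}, $e^{\nu\rho}n_{\lfloor\rho\rfloor}$ also stays between two positive constants. Hence, by (i), every sequence $\rho_n\to\infty$ has a subsequence along which
\[
e^{\nu\rho_n}v(\cdot+\rho_n)\to e^{-\nu y}\sum_{k\in\cK}\beta_k\psi_k\quad\text{in every }\cH(-M,\infty),
\]
and the limit has nonzero trace. By \eqref{C1}, $Z(\rho_n)\to2\nu\beta$. So $\beta=Z_\infty/(2\nu)$ is the same for all subsequences, and (ii) follows.\qed

\subsection{Proofs of the results of the introduction}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mu_{k_0}=\nu^2-\lambda^2$, so that $\gamma=\nu-\lambda$, and let $r=e^{-\rho}$. Under \eqref{EF}, $v(\cdot+\rho)$ corresponds to $r^\lambda w(r\,\cdot)$, and $e^{-\nu y}\psi$ corresponds to $|z|^\gamma\psi(z/|z|)$. After multiplication by a radial cut-off equal to $1$ for $|z|\le R$, convergence in every $\cH(-M,\infty)$ becomes convergence in $\mathcal D^{1,2}$. It therefore implies convergence of the traces in $H^s(B_R')$.

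Part (ii) now follows from Theorem \ref{t:cyl}(ii). By Theorem \ref{t:cyl}(i), the functions $r^\lambda u(r\,\cdot)/n_{\lfloor\rho\rfloor}$ converge along subsequences to nonzero functions of the form $|x|^\gamma\psi(0,x/|x|)$. Hence $r^\lambda\|u(r\,\cdot)\|_{L^2(B_1')}\asymp n_{\lfloor\rho\rfloor}=r^{\nu+o(1)}$, and (i) follows.
\end{proof}

\begin{Remark}\label{r:holder}
The proof shows that the rescaled extensions converge in the weighted $H^1$ norm on every half-ball. For real $h$, the Schauder estimates of \cite[Section 3]{FF2} then improve the convergence in Theorem \ref{t:main}. It holds in $C^{0,\alpha}_{\rm loc}(\R^N\setminus\{0\})$, for some $\alpha\in(0,1)$, if $a$ and $|x|^{2s}h$ are bounded. It holds in $C^{1,\alpha}_{\rm loc}(\R^N\setminus\{0\})$ if in addition $a\in C^1(\SN)$, $h\in C^1(\Omega\setminus\{0\})$ and $|x|^{2s+1}|\nabla h|$ is bounded.
\end{Remark}

\begin{proof}[Proof of Corollary \ref{c:poly}]
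Translate $x_0$ to the origin and apply Theorem \ref{t:main} with $a\equiv0$. By Lemma \ref{l:basis}, \eqref{pos} holds and $\gamma$ is an integer $k\ge0$. By \eqref{traceform}, $|x|^k\psi(0,x/|x|)$ is a homogeneous polynomial of degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sucp}]
By Lemma \ref{l:blow}, $\|v^\rho\|_{L^2(\Sigma_{(0,1)})}$ stays between two positive constants for large $\rho$. With $r=e^{-\rho}$ this reads
\[
\int_{A_r}\frac{|u|^2}{|x|^{2s}}\,dx\asymp n_{\lfloor\rho\rfloor}^2 .
\]
Lemma \ref{l:ratio} then gives $0<\int_{A_{er}}|u|^2\le C\int_{A_r}|u|^2$ for all small $r$, which implies \eqref{doubling}. Iterating \eqref{doubling}, we obtain $\int_{B_r'}|u|^2\ge cr^d$ for small $r$, with some $c,d>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mucp}]
Suppose that $u\not\equiv0$, and translate a density point of $\{u=0\}\cap\Omega$ to the origin. Condition \eqref{V} holds with $V_1=0$. The measure of $\Sigma_{(0,1)}\cap\{v^\rho\ne0\}$ tends to $0$ as $\rho\to\infty$. So every limit of the $v^\rho$ in $L^2(\Sigma_{(0,1)})$ vanishes, contrary to Lemma \ref{l:blow}.
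\end{proof}

\begin{proof}[Proof of Corollary \ref{c:calderon}]
The difference $u-\tilde u$ vanishes in $O$ and solves the equation with zero potential there. By Theorem \ref{t:mucp} it vanishes in $\R^N$. Hence $(V-\tilde V)u=0$ a.e.\ in $\Omega$. By the same theorem, $u\ne0$ a.e.\ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nonlin}]
Let $h_1=f(x,u)/u$ where $u\ne0$, and $h_1=0$ elsewhere. By \eqref{EF} and Lemma \ref{l:hardy},
\[
\e_j(h_1)\le C\Big(e^{-2sj}+\|u\|^{2^*-2}_{L^{2^*}(A_{e^{-j}})}\Big)\le C\big(e^{-2sj}+n_j^{2^*-2}\big).
\]
So $h+h_1$ satisfies ${\rm(H_0)}$, and $n_j$ decays exponentially by Theorem \ref{t:cyl}. The same bound then shows that $h+h_1$ satisfies ${\rm(H_1)}$, and Theorem \ref{t:main} applies.
\end{proof}

\section{Appendix: Sharpness of the assumptions}

We first show that ${\rm(H_1)}$ cannot be weakened in Theorem \ref{t:main}(ii).

\begin{Proposition}\label{p:dini}
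Let $m\ge0$ and let $c_j\ge0$ satisfy $c_j\to0$ and $\sum_jc_j=\infty$. There are a function $h\ge0$ with $\e_j(h)=c_j$, a radius $R>0$, and a weak solution $u$ of $\Dsm u=hu$ in $B_R'$ such that $\operatorname{ess\,inf}_{B_r'}u\to+\infty$ as $r\to0^+$. Since $\gamma\ge0$ when $a\equiv0$, conclusion \textup{(ii)} of Theorem \ref{t:main} fails for $u$.
\end{Proposition}

\begin{proof}
The number $c_*=\e_j(|x|^{-2s})$ does not depend on $j$. Put $h=c_jc_*^{-1}|x|^{-2s}$ on $A_{e^{-j}}$. By Lemma \ref{l:hardy} applied to extensions, we can fix $R<\frac12$ such that $\int_{B_R'}h|\phi|^2\le\frac12\|\phi\|^2_{H^s_m}$ for all $\phi\in H^s_m(\R^N)$.

The kernel $G$ of $(-\Delta+m^2)^{-s}$ is positive, and $G(x)\ge c|x|^{2s-N}$ for $|x|<1$. The operator $T\phi=G*({\mathbf 1}_{B_R'}h\phi)$ preserves positivity and has norm at most $\frac12$ on $H^s_m(\R^N)$. Take a nonzero $g\ge0$ in $C_c^\infty(\R^N\setminus\overline{B_R'})$ and let $u=\sum_{n\ge0}T^n(G*g)$. Then $u=G*g+Tu$, so $u$ solves the equation in $B_R'$. Moreover $u\ge G*g\ge c'>0$ in $B_R'$, and hence
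\[
u(x)\ge Tu(x)\ge cc'\int_{B_R'}\frac{h(x')}{|x-x'|^{N-2s}}\,dx'\qquad\text{for a.e. }x\in B_R' .
\]
At $x=0$ the integral diverges, because $\sum c_j=\infty$. By Fatou's lemma it tends to $+\infty$ as $x\to0$.
\end{proof}

The next example is modelled on the classical functions $\exp(-|\log|x||^{1+\e})$ for the Laplacian, compare \cite{JK}. It shows that Theorem \ref{t:sucp} fails for complex potentials if the Hardy bound is multiplied by a power of a logarithm. In particular it fails for potentials in $L^\varrho_{\rm loc}$ with $\varrho<N/2s$.

\begin{Proposition}\label{p:flat}
There is a complex valued Schwartz function $u$ on $\R^N$ such that $|u(x)|\asymp e^{-(\log|x|)^2/4}$ and
\[
|(-\Delta)^su|\le C|x|^{-2s}\big|\log|x|\big|^{2s}\,|u|\qquad\text{in }B'_{1/2}\setminus\{0\}.
\]
\end{Proposition}

\begin{proof}
Write $y=-\log|x|$ and $z=c+\ii\xi$, and set
\[
u(x)=\int_\R|x|^ze^{(z-\ii)^2}\sin\Big(\pi s-\frac{\pi z}2\Big)d\xi .
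\]
For every $c\in\R$ and $\zeta\in\mathbb C$ we have $\int_\R e^{-z\zeta}e^{(z-\ii)^2}d\xi=\sqrt\pi\,e^{-\ii\zeta-\zeta^2/4}$. Taking $\zeta=y\pm\ii\pi/2$, we see that $u$ is a sum of two Gaussians in $y$, with moduli $\frac{\sqrt\pi}2e^{\pi^2/16\pm\pi/2}e^{-y^2/4}$. So $u$ is a Schwartz function and $|u|\asymp e^{-y^2/4}$.

Fix $c$ with $\max\{-1,2s-N\}<c<0$. The formula for the Fourier transform of $|x|^z$ gives $(-\Delta)^s|x|^z=M(z)|x|^{z-2s}$, where
\[
M(z)=4^s\,\frac{\Gamma(s-\frac z2)\,\Gamma(\frac{z+N}2)}{\Gamma(-\frac z2)\,\Gamma(\frac{z+N}2-s)} .
\]
By Fubini's theorem and the reflection formula for $\Gamma$,
\[
|x|^{2s}(-\Delta)^su(x)=-4^s\int_\R|x|^ze^{(z-\ii)^2}\sin\Big(\frac{\pi z}2\Big)\frac{\Gamma(1+\frac z2)\,\Gamma(\frac{z+N}2)}{\Gamma(1+\frac z2-s)\,\Gamma(\frac{z+N}2-s)}\,d\xi .
\]
In the half-plane $\re z\ge c$ the quotient of Gamma functions is holomorphic and bounded by $C(1+|z|)^{2s}$. For $y>0$ we move the line of integration to $\re z=y/2$, where $\big||x|^ze^{(z-\ii)^2}\big|=e^{-y^2/4}e^{-(\xi-1)^2}$. The integral is then bounded by $C(1+y)^{2s}e^{-y^2/4}$, as required.
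\end{proof}

\begin{Remark}\label{r:q}
Suppose that $1\le q<(N-1)/2s$. Choose $2s<\beta<(N-1)/q$ and $\theta_0'\in\SN$, and let $a(\theta')=|\theta'-\theta_0'|^{-\beta}$, so that $a\in L^q(\SN)$. Let $\psi$ be a standard bump function of height $1$ and radius $r$ centered at $(0,\theta_0')$. Then
\[
\|\nabla_{{\mathbb S}^N}\psi\|^2\asymp r^{N-1-2s},\qquad\int_{\SN}a\psi^2\asymp r^{N-1-\beta},\qquad\|\psi\|^2\asymp r^{N+1-2s}.
\]
The Rayleigh quotient of \eqref{eig} thus tends to $-\infty$ as $r\to0^+$.
\end{Remark}

\end{document}
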